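\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\osc}{osc}

\title[Optimal rates of transience on Manhattan lattices]{Optimal rates of transience on Manhattan lattices with arbitrary vertical orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

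\begin{document}

\begin{abstract}
Direct each horizontal line of $\Z^2$ by a fair coin, and let an adversary who sees the coins direct the vertical lines. We prove that the largest expected number of returns after time $N$ that the adversary can give the random walk is $N^{-1/4+o(1)}$. For every individual choice of the vertical directions, we determine the decay exponent of the Green function. The Green function estimates are deterministic. They also give transience, with the optimal worst-case exponent, whenever the partial sums of the horizontal directions have a uniform roughness exponent $H\in[1/2,1)$. The proof compares level curves of harmonic functions with streamlines of the drift.
\end{abstract}

\maketitle

\section{Introduction}

A \defn{Manhattan lattice} is a copy of $\Z^2$ in which every line is a one-way street. The random walk on it leaves each vertex along one of the two outgoing edges, chosen uniformly. Redner \cite{Red89} proposed the model in which all the directions are independent and fair. Bou-Rabee and Peres \cite{BP26} proved that this walk is transient. They asked for a rate, and for a description of the orientations which give transience.

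We obtain optimal exponents under an assumption on the horizontal lines alone.

\subsection{Main results}

Let $a\colon\Z\to\{-1,1\}$ and $b\colon\Z\to[-1,1]$. From $z=(x,y)$ the walk moves to
\[
z+a(y)e_1\ \text{ with probability }\frac12,\qquad
z\pm e_2\ \text{ with probability }\frac{1\pm b(x)}4\,.
\]
Manhattan lattices correspond to $b\in\{-1,1\}^\Z$, and $b(x)=0$ describes a two-way street. Let $p_n(z,z')$ be the $n$-step transition probability and $G(z,z')\coloneqq\sum_{n\geq0}p_n(z,z')$.

\begin{theorem}\label{thm:returns}
Let the $a(y)$ be independent fair signs. Then $\E\sup_bG(0,0)<\infty$, and almost surely
\[
\sup_b\sum_{n\geq N}p_n(0,0)=N^{-1/4+o(1)}\qquad(N\to\infty)\,.
\]
The expectation of the left side is also $N^{-1/4+o(1)}$. Both rates are attained by $b(x)=(-1)^x$.
\end{theorem}

The upper bound uses only two properties of the coins. Define $U,V\colon\R\to\R$ by
\[
U(0)=V(0)=0,\qquad U(y)-U(y-1)=a(y),\qquad V(x)-V(x-1)=b(x)
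\]
on the integers, and interpolate linearly. Fix $H\in[1/2,1)$. We call $a$ \defn{$L$-regular} on an interval if, for every subinterval $J$ and every $s\in\R$,
\begin{equation}\label{eq:regular}
\osc_JU\leq L|J|^H,\qquad
\bigl|\{y\in J:|U(y)-s|\leq1\}\bigr|\leq L|J|^{1-H}\,.
\end{equation}
Let $\Lambda_\eta$ be the least $\Lambda\in[2,\infty]$ such that $a$ is $\Lambda r^\eta$-regular on $[-r,r]$ for all $r\geq1$. We say that $a$ \defn{has exponent $H$} if $\Lambda_\eta<\infty$ for every $\eta>0$. Fair signs almost surely have exponent $1/2$, and so does the Rudin--Shapiro sequence; see Section~\ref{ssec:examples}.

For $H=1/2$ we find the decay of the Green function for each $b$. Distance must be measured in a way that depends on $b$. Let $\cI_1$ be the partition of $\R$ into unit intervals with integer endpoints. For $h=1,2,4,\dots$, form $\cI_{2h}$ by moving outward from $0$ in both directions and merging consecutive intervals of $\cI_h$. Each group is as large as possible, subject to having at most eight members and $\osc V\leq2h$. Let $B_h$ be the open rectangle with vertical side $(-3h^2,3h^2)$ whose horizontal side spans three intervals of $\cI_h$ on each side of $0$. Its width is $6h$ when $b\equiv1$ and $6h^3$ when $b$ alternates, and always lies between these values.

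\begin{theorem}\label{thm:green}
Suppose that $a$ has exponent $1/2$. For every $\eps>0$ there is $C=C(a,\eps)$ such that, for every $b$ and every $h\in\{1,2,4,\dots\}$,
\[
C^{-1}h^{-1-\eps}\leq\max_{z\notin B_h}G(z,0)\leq Ch^{-1+\eps}\,.
\]
\end{theorem}

In Redner's model this gives $\max_{|z|\geq r}G(z,0)=r^{-1/2+o(1)}$ almost surely (Remark~\ref{rem:redner}). The last theorem allows more persistent horizontal directions.

\begin{theorem}\label{thm:criterion}
Suppose that $a$ has exponent $H\in[1/2,1)$. For every $\eps>0$ there is $C=C(a,\eps)$ such that, for every $b$ and all $z=(x,y)$ and $z'=(x',y')$,
\[
G(z,z')\leq C(1+|y'|)^\eps\,(1+|y-y'|)^{H-1+\eps}\,.
\]
In particular, the walk is transient. For each such $a$, the assertion becomes false if $H-1$ is replaced by a smaller number, even if $b$ is restricted to $\{-1,1\}^\Z$.
\end{theorem}

Our estimates concern sums of return probabilities. The corresponding bound on each $p_n(0,0)$ is not proved here; see Section~\ref{sec:open}.

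\subsection{Notation and conventions}

\begin{itemize}
\item We put $\alpha\coloneqq1/H\in(1,2]$. A \defn{scale} is an element of $\{1,2,4,\dots\}$, and sums and maxima over $d$ or $h$ run over scales.
\item $\osc_Sf\coloneqq\sup_Sf-\inf_Sf$, and $|S|$ is Lebesgue outer measure. Functions on $\Z^2$ are extended to $\R^2$ by cutting each unit square along a diagonal and interpolating linearly.
\item Constants $c,C$ may vary between occurrences. Unless stated otherwise, they depend only on $H$ and on the small parameter $\theta$ or $\eps$ in use. They never depend on $b$.
\item The regularity constant $L$ is at least $2$, and $X\lesssim Y$ means $X\leq L^CY$.
\end{itemize}

\subsection{Proof overview}

Take $H=1/2$. The drift has stream function
\[
\psi(x,y)\coloneqq U(y)-V(x)\,.
\]
We tile the plane by boxes on which $\psi$ varies by about $h$, and show that a harmonic function $u$ which varies by $1$ on such a box has Dirichlet energy at least $h^{1-o(1)}$ nearby. Let $E_d$ be the sum of the squared oscillations of $u$ over the nearby boxes of scale $d$. The main task is to find a scale $d<h$ at which $E_d$ is nearly as large as $h/d$. Suppose that there is none.

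\medskip\noindent\textbf{Step 1: Level curves follow streamlines.}
We apply the divergence theorem to a smoothed indicator of $\{u>t\}$, on a thin region between two level curves. The flux through the long sides is an increment of $\psi$. The bounds on $E_d$ make the flux through the short sides small. Hence $\psi$ is nearly constant on many level curves (Lemma~\ref{lem:stream}).

\medskip\noindent\textbf{Step 2: Streamlines are long and crowded.}
Since $U$ is rough, each such curve meets at least about $(h/d)^2$ boxes of scale $d$. Since $U$ spends little time near any value, curves with close values of $\psi$ have few boxes available. In the model case where $V$ varies by $h$, this produces about $(h/d)^2$ cuts, each blocking all the curves with about $h/d$ boxes. Cauchy--Schwarz then bounds $E_d$ below by nearly $h/d$, a contradiction.

\medskip\noindent\textbf{Step 3: The Green function.}
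The energy of the Green function in a region is at most a constant times its oscillation there. Its oscillation on an annulus of scale $h$ is therefore at most $h^{-1+o(1)}$. The lower bound holds because a fixed flux must pass through every annulus.

\subsection{Related results}

\subsubsection{Oriented lattices}
For independent fair $a$, transience was proved by Campanino and Petritis \cite{CP03} when the vertical lines are two-way, and by Bosi \cite[Theorem~9]{Bos19} when they alternate. In the first model the annealed return probability has order $n^{-5/4}$ \cite{CGPS11}. Theorem~\ref{thm:returns} shows that no choice of $b$ makes late returns more frequent than this, at the level of exponents. Br\'emont \cite{Bre17} gives recurrence criteria for environments that depend only on the layer. All these works use the fact that the vertical motion can be analyzed first, which fails for general $b$.

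The closest work is \cite{BP26}, where both families are independent and fair. A resolvent variational formula is used there to show that the annealed Green function is finite, without a power rate. Theorems~\ref{thm:returns} and~\ref{thm:criterion} contain this finiteness and give a partial answer to \cite[Problem~3]{BP26}. For displacement estimates see \cite{LTV18} and, in three dimensions, \cite{Ngu26}.

\subsubsection{Incompressible flows}
Armstrong, Bou-Rabee and Kuusi \cite{ABK26} prove power-law superdiffusion and regularity estimates for random stream matrices with small Hurst exponent. Several ideas used below come from the study of flows. The absence of regular invariant functions, or more generally eigenfunctions, forces enhanced dissipation \cite{CKRZ08}. Planar transport can be analyzed through the level sets of the stream function, heuristically \cite{Isi92} and rigorously \cite{ABC14,BBDM26}. Step~1 is a quantitative lattice relative of renormalization \cite{DL89} and of Z\"ust's results on H\"older maps that factor through trees \cite{Zus15}. It uses Young's estimate \cite{You36}. The cuts in Step~2 play the same role as in the Nash-Williams inequality \cite[Section~2.5]{LP16}. We prove what we need of these ideas directly.

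\section{Boxes and fluxes}

\subsection{Boxes}

Suppose that $a$ is $L$-regular on $J$, and let $d\geq1$ be real. Then \eqref{eq:regular} gives
\begin{gather}
\bigl|\{y\in J:U(y)\in[s,s+d]\}\bigr|\leq Ld|J|^{1-H},\label{eq:occupation}\\
\osc_JU\geq d\ \Longrightarrow\ |J|\geq(d/L)^\alpha,\qquad
\osc_JU\leq d\ \Longrightarrow\ |J|\leq(Ld)^\alpha\,.\label{eq:height}
\end{gather}

For a scale $h$, set
\[
\ell_h\coloneqq2^{\lfloor\alpha\log_2h\rfloor}\in(h^\alpha/2,h^\alpha],\qquad
w_h\coloneqq\ell_h^2/h\asymp h^{2\alpha-1}\,.
\]
Then $\ell_{2h}/\ell_h\in\{2,4\}$ and $w_{2h}/w_h\in\{2,8\}$. Let $\cJ_h$ consist of the intervals $[i\ell_h,(i+1)\ell_h]$, $i\in\Z$. Define the closed intervals of $\cI_h$ as in the introduction, allowing at most $w_{2h}/w_h$ members in a group. Let $B_h$ be the open rectangle spanning three intervals of $\cI_h$ and three of $\cJ_h$ on each side of the origin. For $H=1/2$ we have $\ell_h=h^2$ and $w_h=h^3$, so these are the earlier definitions.

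Every $I\in\cI_h$ has $\osc_IV\leq h$. Two neighbors can therefore always be merged, and $I$ contains between $h/d$ and $w_h/w_d$ intervals of $\cI_d$. Call $I\in\cI_h$ \defn{steep} if $\osc_IV>h/2$. If $h\geq2$ and $I$ is not steep, it has exactly $w_h/w_{h/2}$ children, since otherwise another could have been added.

Given $I\in\cI_h$ and a scale $d_*\leq h$, subdivide $I$ repeatedly, stopping at intervals which are steep or have scale $d_*$. We call the result the \defn{steep decomposition} of $I$ down to $d_*$. The scales $d_i$ of its intervals satisfy
\begin{equation}\label{eq:decomposition}
\sum_iw_{d_i}=w_h,\qquad\sum_i\ell_{d_i}\geq\ell_h\,.
\end{equation}
The inequality follows from the identity because $w_d/\ell_d$ is nondecreasing.

An \defn{$h$-box} is a product $Q=I\times J$ with $I\in\cI_h$ and $J\in\cJ_h$. If $a$ is $L$-regular on $J$, then $\osc_Q\psi\leq2Lh$. Let $Q^*$ and $Q^{**}$ be the $3\times3$ and $5\times5$ blocks of $h$-boxes centered at $Q$. For a rectangle $R$, set
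\[
E_d(f;R)\coloneqq\sum_{\text{$d$-boxes }Q\subset R}(\osc_Qf)^2\,.
\]
Up to an absolute factor, $E_1(f;R)$ is the sum of the squared increments of $f$ over the lattice edges in $R$.

\subsection{Fluxes}

Let $c(z,z')\coloneqq2p_1(z,z')$. For neighbors, $c(z,z')+c(z',z)=1$, and $p_1$ is doubly stochastic. Define
\[
j_f(z,z')\coloneqq c(z,z')f(z')-c(z',z)f(z),\qquad
\cG f(z)\coloneqq\sum_{z'\sim z}c(z,z')[f(z')-f(z)]=\sum_{z'\sim z}j_f(z,z')\,.
\]
We call $f$ \defn{harmonic} at $z$ if $\cG f(z)=0$. The current $j_f$ is antisymmetric, and
\begin{equation}\label{eq:current}
j_f(z,z+e_1)=a(y)f(z)+c(z,z+e_1)[f(z+e_1)-f(z)]\,.
\end{equation}
The same formula holds with $e_2$ and $b(x)$ in place of $e_1$ and $a(y)$.

Let $\sigma$ be an oriented polygonal path which avoids $\Z^2$, crosses lattice edges transversally, and has no endpoint on an edge. Its \defn{flux} $\Phi_f(\sigma)$ is the sum of $j_f(z,z')$ over its crossings, with $z$ on the left and $z'$ on the right. If $\sigma$ is a counterclockwise simple loop, antisymmetry gives
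\begin{equation}\label{eq:divergence}
\Phi_f(\sigma)=\sum_{z\text{ inside }\sigma}\cG f(z)\,.
\end{equation}
For $f=1$, each crossing contributes the change in $\psi(\lfloor x\rfloor,\lfloor y\rfloor)$. Thus a path from $z$ to $z'$ has
\begin{equation}\label{eq:flux-one}
\bigl|\Phi_1(\sigma)-[\psi(z')-\psi(z)]\bigr|\leq4\,.
\end{equation}

A \defn{dual line} of $R$ is the intersection of $R$ with a horizontal or vertical line whose constant coordinate lies in $\Z+\frac12$. For a dual line $\lambda$, set
\[
Y_m(f,\lambda)\coloneqq\sum_{d\leq m}d\sum_{\substack{\text{$d$-boxes }Q\subset R\\Q\cap\lambda\neq\emptyset}}\osc_Qf\,.
\]

\begin{lemma}\label{lem:young}
Let $R$ be a rectangle made of at most nine $h$-boxes, with $a$ $L$-regular on its vertical side. Let $m\leq g\leq h$ be scales and $f\colon R\cap\Z^2\to\R$.
\begin{enumerate}
\item[(a)] If a segment $\sigma$ of a dual line $\lambda$ has no endpoint on an edge and meets at most nine $m$-boxes, then
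\[
|\Phi_f(\sigma)|\leq CL\bigl(m\max_R|f|+Y_m(f,\lambda)\bigr)\,.
\]
\item[(b)] Every column and every row of $g$-boxes in $R$ contains a dual line $\lambda$, running along it, with
\[
Y_m(f,\lambda)\leq\frac{3h}g\sum_{d\leq m}\bigl(hd\,E_d(f;R)\bigr)^{1/2}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\lambda$ be vertical with abscissa $x+\frac12$, and put $F(y)\coloneqq f(x,y)$. By \eqref{eq:current}, the flux is $\pm\sum a(y)F(y)$, summed over the integer heights of $\sigma$, up to twice the term $d=1$ of $Y_m$. Let $F_d(y)\coloneqq F(\ell_d\lfloor y/\ell_d\rfloor)$, so that
\[
F=F_m+\sum_{2\leq d\leq m}(F_{d/2}-F_d)\,.
\]
The sum of $a$ over consecutive integers in an interval of $\cJ_d$ has absolute value at most $Ld+1$. Hence $F_m$ contributes at most $CLm\max|f|$. On a half-open interval of $\cJ_d$, the function $F_{d/2}-F_d$ is constant on each child. It is bounded there by $\osc_Qf$, where $Q$ is the corresponding $d$-box on $\lambda$, and so contributes at most $CLd\osc_Qf$. For horizontal lines, use $\cI_d$ and $\osc_IV\leq d$ in the same way.

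(b) Start from the interval of $\cI_g$ or $\cJ_g$ defining the column or row. Pass to a uniformly chosen child until a unit interval is reached, and let $\lambda$ go through its midpoint. Let $\pi_Q$ be the probability that $\lambda$ meets the $d$-box $Q$. A vertical line has $\pi_Q\leq d/g$ and meets at most $9\ell_h/\ell_d$ such boxes. A horizontal line has $\pi_Q\leq\ell_d/\ell_g$ and meets at most $9w_h/w_d$. In both cases $\sum_Q\pi_Q^2\leq9(h/g)^2h/d$. By Cauchy--Schwarz, the mean of $Y_m(f,\lambda)$ satisfies the stated bound.
\end{proof}

\section{Level curves and streamlines}\label{sec:curves}

Fix $\theta>0$ with $1/\theta\in\Z$ and $2\theta<\alpha-1$, and put
\[
\kappa\coloneqq\alpha-1-\theta\leq1-\theta\,.
\]
This section and the next prove the following comparison between scales.

\begin{proposition}\label{prop:descent}
There are $\eta_0>0$ and $h_0<\infty$, depending only on $H$ and $\theta$, with the following property. Let $Q$ be an $h$-box with $h\geq h_0$, and let $a$ be $h^{\eta_0}$-regular on the vertical side of $Q^*$. If $u$ is harmonic at the interior vertices of $Q^*$, then
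\[
h^\kappa(\osc_Qu)^2\leq h^{-\eta_0}\max_{d<h}d^\kappa E_d(u;Q^*)\,.
\]
\end{proposition}

Suppose that the inequality fails. Write $R\coloneqq Q^*$, $L\coloneqq h^{\eta_0}$ and $E_d\coloneqq E_d(u;R)$. After an affine change of $u$, there are vertices $z_\pm\in Q$ with $u(z_-)=0$ and $u(z_+)=1$, and
\begin{equation}\label{eq:assumption}
E_d\leq L(h/d)^\kappa\qquad(d<h)\,.
\end{equation}
We take $\eta_0\leq\theta^2/1000$ and fix it at the end of Section~\ref{sec:cuts}. No constant $C$ in these two sections depends on $\eta_0$. We take $h$ large in terms of $\eta_0$, so that in particular $L\geq2+\log_2h$.

\subsection{An ordered family of curves}

Call $t\in(0,1)$ \defn{generic} if it is not the value of $u$ at a vertex or at the midpoint of an edge of $R$.

\begin{lemma}\label{lem:order}
For generic $t$ there are simple arcs $\gamma_t\subset\{u=t\}\cap R$ which meet $Q$ and meet $\partial R$ exactly at their endpoints. If $s<r<t$, every connected subset of $R$ meeting $\gamma_s$ and $\gamma_t$ also meets $\gamma_r$.
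\end{lemma}

\begin{proof}
The level set is a finite disjoint union of simple loops and simple arcs ending on $\partial R$. Suppose that it contains a loop, with $u>t$ just inside, say. Choose an enclosed vertex where $u$ is largest. Its neighbors outside the loop have $u<t$. By harmonicity, its horizontal successor is enclosed and has the same value. Repeating this encloses a half-line, which is impossible.

The arcs thus divide $R$ into regions whose adjacency graph is a tree. Let $O_t$ be the region containing $z_+$, which is a component of $\{u>t\}$. Let $\gamma_t$ be the arc on its boundary which separates it from $z_-$. This arc meets $Q$, since $Q$ is connected and contains $z_\pm$.

For $s<t$ we have $\gamma_t\subset\overline{O_t}\subset O_s$, so $\gamma_t$ is on the $z_+$ side of $\gamma_s$. The union of $\gamma_s$ with its $z_-$ side is connected and misses $\gamma_t$, so $\gamma_s$ is on the $z_-$ side of $\gamma_t$. Hence $\gamma_r$ separates $\gamma_s$ from $\gamma_t$ when $s<r<t$.
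\end{proof}

\subsection{The stream function along a curve}

\begin{lemma}\label{lem:stream}
There is a set $T$ of generic levels with $|T|\geq1/2$ such that
\[
\osc_{\gamma_t}\psi\leq\delta\coloneqq h^{1-\theta^2/100}\qquad(t\in T)\,.
\]
\end{lemma}

\begin{proof}
\noindent\emph{Step 1.} We choose a grid. Let $n_1$ be the largest power of two not exceeding $h^{\theta^2/67}$, and put
\[
n_2\coloneqq n_1^{10/\theta},\qquad g\coloneqq h/n_1,\qquad m\coloneqq h/n_2,\qquad\rho\coloneqq(72n_1^3n_2^3)^{-1}\,.
\]
Since $n_1^7n_2^6\leq h^\theta$, assumption \eqref{eq:assumption} gives
\begin{equation}\label{eq:micro}
\rho^{-2}E_1\leq CLg\,.
\end{equation}
Apply Lemma~\ref{lem:young}(b) to $u$ in each row and column of $g$-boxes. This gives at most $6n_1^3$ lines. By \eqref{eq:assumption}, $(hdE_d)^{1/2}\leq Lh(d/h)^{\theta/2}$. Summing over the lines yields
\[
\sum_\lambda Y_m(u,\lambda)\leq Cn_1^4Lhn_2^{-\theta/2}=CLg\,.
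\]
A \defn{piece} is the intersection of one of these lines with an $m$-box of $R$. There are at most $18n_1^3n_2^3$ pieces.

\medskip\noindent\emph{Step 2.} We choose the levels. Fix a smooth nondecreasing $\beta$ which is $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. On vertices, set $f_t\coloneqq\beta((u-t)/\rho)$. Monotonicity of $\beta$ gives $\int_\R\osc_{Q'}f_t\dd t=\osc_{Q'}u$ for each box $Q'$. By Markov's inequality, outside a set of levels of measure $1/4$,
\begin{equation}\label{eq:good-level}
\sum_\lambda Y_m(f_t,\lambda)\leq CLg\,.
\end{equation}
By Lemma~\ref{lem:order}, the levels $t$ for which $\gamma_t$ meets a given piece are the generic points of an interval. Remove the last $\rho$ of each such interval; the total measure removed is at most $1/4$. Let $T$ consist of the remaining $t$ which satisfy \eqref{eq:good-level} and for which $t$ and $t+\rho$ are generic. Every $\gamma_t$ meets a piece, because it joins $Q$ to $\partial Q^*$, so levels above $1-\rho$ have already been removed. Thus $|T|\geq1/2$. For $t\in T$, each piece meeting $\gamma_t$ also meets $\gamma_{t+\rho}$.

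\medskip\noindent\emph{Step 3.} Fix $t\in T$ and write $f=f_t$. Take two disjoint pieces meeting $\gamma_t$. In them, choose segments $\sigma_1,\sigma_2$ which join $\gamma_t$ to $\gamma_{t+\rho}$ and whose interiors miss both curves. Let $z_i$ be the endpoint of $\sigma_i$ on $\gamma_{t+\rho}$. These segments and a subarc of each curve form a simple loop in the interior of $R$.

At a vertex enclosed by the loop, harmonicity and Taylor's formula give
\[
|\cG f(z)|\leq C\rho^{-2}\sum_{z'\sim z}[u(z')-u(z)]^2\,.
\]
By \eqref{eq:divergence} and \eqref{eq:micro}, the flux of $f$ through the loop is $O(Lg)$.

Also by \eqref{eq:micro}, only $O(Lg)$ edges carry an increment of $u$ larger than $\rho/3$. On any other edge crossed by $\gamma_t$, we have $f=0$ at both ends. On any other edge crossed by $\gamma_{t+\rho}$, we have $f=1$ at both ends. Each curve crosses an edge at most once, and $|j_f|\leq1$. So the subarc of $\gamma_t$ has flux $O(Lg)$. By \eqref{eq:flux-one}, the subarc of $\gamma_{t+\rho}$ has flux $\pm[\psi(z_1)-\psi(z_2)]+O(Lg)$. Finally, Lemma~\ref{lem:young}(a) and \eqref{eq:good-level} give $|\Phi_f(\sigma_i)|\leq CL^2g$. Therefore
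\[
|\psi(z_1)-\psi(z_2)|\leq CL^2g\,.
\]

On a single piece, $\psi$ varies by at most $2Lm$, which also handles pairs of intersecting pieces. Hence $\psi$ varies by at most $CL^2g$ over the points where $\gamma_t$ meets the grid. Any point of $\gamma_t$ lies in the same closed grid cell as one of these points, and a cell is contained in a $2\times2$ block of $g$-boxes. Thus $\osc_{\gamma_t}\psi\leq CL^2g$, which is at most $\delta$ for large $h$.
\end{proof}

\section{Counting cuts}\label{sec:cuts}

We keep the setting of Section~\ref{sec:curves}. For $t\in T$, put $\Psi(t)\coloneqq\min_{\gamma_t}\psi$. If a subarc of $\gamma_t$ has horizontal projection $I$ and vertical projection $J$, then
\begin{equation}\label{eq:projections}
|\osc_JU-\osc_IV|\leq\delta\,.
\end{equation}
We say that this subarc \defn{spans} $I$ and has \defn{height} $|J|$. Every interval in the horizontal projection of an arc is spanned by one of its subarcs.

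Let $h_1$ be the largest scale with $(5Lh_1)^\alpha<\ell_h$, so that $h/(20L)\leq h_1\leq h/5$. For $t\in T$, the horizontal projection of $\gamma_t$ contains an interval of $\cI_{2h_1}$. Indeed, otherwise $V$ varies by at most $4h_1$ along $\gamma_t$. Its height is then less than $\ell_h$ by \eqref{eq:projections} and \eqref{eq:height}, so it cannot join $Q$ to $\partial Q^*$.

Set $k\coloneqq2/\theta$, and let $K$ be the largest power of two with $K^{2k}\leq h^{\theta^2/200}$. For large $h$,
\[
h_1K^{-2k}\geq8\delta\,.
\]
The scales $d,d'$ in this section all lie in $[8\delta,h_1]$.

A \defn{$d$-cut} of $S\subset T$ is a family $\mathcal C$ of $d$-boxes in $R$ whose union meets $\gamma_t$ for every $t\in S$. The intervals $u(Q')$, $Q'\in\mathcal C$, then cover $S$, so
\begin{equation}\label{eq:cut}
\sum_{Q'\in\mathcal C}(\osc_{Q'}u)^2\geq\frac{|S|^2}{\#\mathcal C}\,.
\end{equation}

A \defn{run} of $S$ is the intersection of $S$ with an interval. By Lemma~\ref{lem:order}, the levels in $S$ whose curves meet a given box form a run. Among three runs with a common point, one lies in the union of the other two. Hence a minimal finite cover by runs covers each point at most twice. Ordering such a cover from left to right and removing overlaps turns it into a partition into runs.

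\subsection{Sorting the curves}

For $I\in\cI_d$ and $y_0\in\R$, let $S(I,y_0)$ be the set of $t\in T$ such that some subarc of $\gamma_t$ spans $I$ and meets the line $y=y_0$. On this set, $\Psi$ is almost monotone.

\begin{lemma}\label{lem:sort}
For $d'\leq d$, the set $S(I,y_0)$ has a partition into at most $Cd/d'$ runs, on each of which $\osc\Psi\leq d'$. Any interval of length $d'$ meets the images under $\Psi$ of at most $C$ of these runs.
\end{lemma}

\begin{proof}
On $S(I,y_0)$, the values of $\Psi$ lie within $\delta$ of $U(y_0)-V(I)$. Cover them by $Cd/d'$ consecutive bins of length $d'/2$. Let $s<r<t$ belong to $S(I,y_0)$, with $\Psi(s)$ and $\Psi(t)$ in the same bin $[v,v+d'/2]$.

The vertical projections of the subarcs for $s$ and $t$ both contain $y_0$, so their union is an interval $J$. Let $x_-$ and $x_+$ minimize and maximize $V$ on $I$. Since $U=\psi+V$ along the subarcs,
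\[
v+V(x_-)\leq U\leq v+d'/2+\delta+V(x_+)\qquad\text{on }J\,.
\]
Thus $\psi\geq v$ on $\{x_-\}\times J$ and $\psi\leq v+d'/2+\delta$ on $\{x_+\}\times J$. Each of these segments meets $\gamma_s$ and $\gamma_t$, and hence meets $\gamma_r$. It follows that $\Psi(r)$ is within $\delta$ of the bin.

For each bin, take the smallest run containing all levels mapped into that bin. On this run, $\Psi$ stays within $\delta$ of the bin. Shrinking these runs to a partition proves the lemma.
\end{proof}

\subsection{Refining a cut}

Put $M\coloneqq\lceil(K/4L)^\alpha/8\rceil$. We say that two sets are \defn{$d$-close} if they are separated by $\lesssim1$ rows and $\lesssim1$ columns of $d$-boxes.

\begin{lemma}\label{lem:refine}
Let $d'=d/K$. Suppose that $S\subset T$ has $\osc_S\Psi\leq d'$, and that a single $d$-box $Q'$ is a cut of $S$. Then $S$ has $M$ disjoint $d'$-cuts, each with $\lesssim K$ boxes. Every box used is $d$-close to $Q'$ and meets $\gamma_t$ for some $t\in S$.
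\end{lemma}

\begin{proof}
Let $I_-$ and $I_+$ be the neighbors in $\cI_d$ of the horizontal side of $Q'$. The horizontal projection of $\gamma_t$ contains two intervals of $\cI_d$. We can therefore follow $\gamma_t$ from $Q'$ until its abscissa first reaches the far end of $I_-$ or of $I_+$. Along this subarc, $V$ varies by at most $3d$, so its height is at most $(4Ld)^\alpha$. Split $S=S_-\cup S_+$ according to the end reached. We construct $M$ cuts of $S_+$ from boxes above $I_+$. Joining them one by one to the analogous cuts of $S_-$ then proves the lemma.

For $t\in S_+$, fix a part of this subarc which spans $I_+$. Let $\mathcal F$ be the family of $d'$-boxes of $R$ above $I_+$ which meet one of these parts. Let $n$ be the number of intervals of $\cI_{d'}$ in $I_+$.

\medskip\noindent\emph{Step 1.} We bound $\#\mathcal F$. On the union of the boxes in $\mathcal F$, the oscillation of $\psi$ is $\lesssim d'$. Consider the boxes of $\mathcal F$ in one column. On their vertical sides, $U$ takes values in an interval of length $\lesssim d'$. These sides lie in an interval of length $\lesssim d^\alpha$. By \eqref{eq:occupation}, their total length is $\lesssim d'd^{\alpha-1}$, so their number is $\lesssim K^{\alpha-1}\leq K$. Hence
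\[
\#\mathcal F\lesssim Kn\,.
\]

\medskip\noindent\emph{Step 2.} We show that each $\gamma_t$, $t\in S_+$, meets at least
\[
\nu\coloneqq\max\{n,(K/4L)^\alpha/2\}
\]
boxes of $\mathcal F$. It meets one in each of the $n$ columns. For the other bound, take the steep decomposition of $I_+$ down to $d'$, with intervals $I_i$ of scales $d_i$. If $I_i$ is steep, a subarc spanning it has $\osc U\geq d_i/2-\delta\geq d_i/4$, and hence height at least $(d_i/4L)^\alpha$. It meets at least $(4L)^{-\alpha}\ell_{d_i}/\ell_{d'}$ boxes above $I_i$. This count is also valid when $d_i=d'$. Summing with \eqref{eq:decomposition} and using $\ell_d/\ell_{d'}\geq K^\alpha/2$ gives the claim.

\medskip\noindent\emph{Step 3.} The runs associated with the boxes of $\mathcal F$ cover $S_+$ at least $\nu$ times. Removing a minimal subcover lowers the multiplicity by at most two. Repeating this gives at least $\nu/2$ disjoint cuts. At least half of them have at most $4\#\mathcal F/\nu\lesssim K$ boxes. Since $\lceil\nu/4\rceil\geq M$, this completes the proof.
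\end{proof}

The number $n$ cancels in the last step, which makes the estimate uniform in $b$.

\begin{lemma}\label{lem:iterate}
Let $I\in\cI_d$, $y_0\in\R$ and $d'=dK^{-k}$. Then
\[
\sum_{Q'}(\osc_{Q'}u)^2\gtrsim K^{(\alpha-1)k-1}|S(I,y_0)|^2\,,
\]
where the sum is over the $d'$-boxes of $R$ which are $d$-close to $I\times\{y_0\}$.
\end{lemma}

\begin{proof}
Write $S=S(I,y_0)$, which we may assume nonempty, and $d_j=dK^{-j}$. For $0\leq j\leq k$ we construct a list of $M^j$ $d_j$-cuts of $S$. Each cut will have $\lesssim K^{j+1}$ boxes, all $d$-close to $I\times\{y_0\}$, and each box will occur in $\lesssim1$ cuts of the list. For $j=0$, take one box containing $I\times\{y_0\}$.

To pass from $j$ to $j+1$, fix the partition given by Lemma~\ref{lem:sort} at scale $d_{j+1}$. It has at most $CK^{j+1}$ runs. A cut $\mathcal C$ from the list gives a second partition of $S$ into runs, each blocked by its own box of $\mathcal C$. Since both partitions consist of runs, their common refinement has at most
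\[
\#\mathcal C+CK^{j+1}\lesssim K^{j+1}
\]
parts. Apply Lemma~\ref{lem:refine} to each part. For $1\leq i\leq M$, the union of the $i$th cuts of the parts is a cut of $S$ with $\lesssim K^{j+2}$ boxes. Doing this for every $\mathcal C$ gives the next list.

It remains to bound multiplicities. Each part is specified by a box of $\mathcal C$ and a run of the first partition. If the part uses a given $d_{j+1}$-box $Q''$, then its box is $d_j$-close to $Q''$, and its run has a value of $\Psi$ within $\delta$ of $\psi(Q'')$. As $\osc_{Q''}\psi\lesssim d_{j+1}$, there are $\lesssim1$ such pairs of a box and a run. Each such box occurs in $\lesssim1$ old cuts, and each part uses $Q''$ at most once. This completes the induction. The number of steps depends only on $\theta$, so the accumulated losses are $\lesssim1$.

Sum \eqref{eq:cut} over the final list and use $M\gtrsim K^\alpha$.
\end{proof}

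\begin{proof}[Proof of Proposition~\ref{prop:descent}]
The horizontal side of $R$ contains $\lesssim1$ intervals of $\cI_{h_1}$. So there are $I_0\in\cI_{h_1}$ and $T_0\subset T$, with $|T_0|\gtrsim1$, such that each $\gamma_t$, $t\in T_0$, has a subarc spanning $I_0$. Take the steep decomposition of $I_0$ down to $d_*\coloneqq h_1K^{-k}$. It involves at most $L$ scales. By \eqref{eq:decomposition}, it has $\gtrsim(h/d)^{2\alpha-1}$ intervals of some common scale $d$.

Suppose first that $d=d_*$. The column above each of these intervals is a cut of $T_0$ with $\lesssim(h/d)^\alpha$ boxes. By \eqref{eq:cut}, $E_d\gtrsim(h/d)^{\alpha-1}$. In this case put $d'\coloneqq d$.

If $d>d_*$, the intervals are steep, and a subarc spanning one of them has height at least $(d/4L)^\alpha$. Let $y_0$ run over the multiples of $(d/4L)^\alpha$ in the vertical side of $R$. There are $\lesssim(h/d)^\alpha$ of them. For each of our intervals $I$, the sets $S(I,y_0)$ cover $T_0$, so
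\[
\sum_{y_0}|S(I,y_0)|^2\gtrsim(d/h)^\alpha\,.
\]
Put $d'\coloneqq dK^{-k}$ and sum Lemma~\ref{lem:iterate} over $I$ and $y_0$. Each $d'$-box is counted $\lesssim1$ times, so $E_{d'}\gtrsim K^{(\alpha-1)k-1}(h/d)^{\alpha-1}$.

In both cases,
\[
E_{d'}\gtrsim K^{-1}(h/d')^{\alpha-1}\qquad\text{and}\qquad h/d'\geq K^k\,.
\]
Comparison with \eqref{eq:assumption} gives $K^2=K^{k\theta}\leq(h/d')^\theta\lesssim K$. Thus $K\leq h^{C\eta_0}$, whereas $K\geq\frac12h^{\theta^3/800}$. This is a contradiction when $\eta_0$ is small and $h$ is large.
\end{proof}

\section{The Green function}

\subsection{Oscillation and energy}

\begin{proposition}\label{prop:energy}
Let $Q$ be an $h$-box, and let $a$ be $L$-regular on the vertical side of $Q^{**}$. If $u$ is harmonic at the interior vertices of $Q^{**}$, then
\[
E_d(u;Q)\lesssim d^{-\kappa}E_1(u;Q^{**})\qquad(d\leq h)\,.
\]
\end{proposition}

\begin{proof}
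Let $\mathcal F$ be the family of boxes $Q'$ of scale $d(Q')\leq h$ with $(Q')^{**}\subset Q^{**}$. Every interval of scale at least $2$ has at least two children. So if $Q'\in\mathcal F$, then all boxes of smaller scale in $(Q')^*$ belong to $\mathcal F$. Set
\[
\Sigma\coloneqq\sum_{Q'\in\mathcal F}d(Q')^\kappa(\osc_{Q'}u)^2\,.
\]
Choose $h_*\leq CL^{1/\eta_0}$ with $h_*\geq h_0$, $h_*^{\eta_0}\geq L$ and $9\sum_{d\geq h_*}d^{-\eta_0}\leq1/2$. Apply Proposition~\ref{prop:descent} to each term with $d(Q')\geq h_*$. A given box lies in $(Q')^*$ for at most nine boxes $Q'$ of each larger scale. These terms therefore sum to at most $\Sigma/2$.

For a box of scale $d<h_*$, Cauchy--Schwarz along a lattice path gives $(\osc_{Q'}u)^2\leq Cd^3E_1(u;Q')$. Hence $\Sigma\leq Ch_*^4E_1(u;Q^{**})$, which proves the claim.
\end{proof}

\subsection{Upper and lower bounds}

\begin{proposition}\label{prop:green}
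For every $\eps>0$ there are $\eta>0$ and $C$ such that, if $\Lambda\coloneqq\Lambda_\eta<\infty$, then for all $b$ and all scales $h$,
\[
\max_zG(z,0)\leq\Lambda^C,\qquad\max_{z\notin B_h}G(z,0)\leq\Lambda^Ch^{1-\alpha+\eps}\,.
\]
If $H=1/2$, then also $\max_{z\notin B_h}G(z,0)\geq\Lambda^{-C}h^{-1-\eps}$.
\end{proposition}

\begin{proof}
Take $2\theta\leq\eps$. On the vertical side of $\overline{B_{4h}}$, the sequence $a$ is $L$-regular with $L=\Lambda(48h^2)^\eta$. Choose $\eta$ so small that each factor $L^C$ below is at most $\Lambda^Ch^\theta$, after enlarging $C$.

\medskip\noindent\emph{Step 1.} Let $D\ni0$ be finite, and let $u=G_D(\cdot,0)$ be the Green function of the walk killed on leaving $D$. It is finite because the walk can leave along a horizontal line. It vanishes off $D$, and $\cG u=-2\delta_0$ on $D$.

Given an interval $S\subset[0,\infty)$, let $\phi''=\mathbf 1_S$ and $\phi(0)=\phi'(0)=0$. Since $\sum_z\cG(\phi\circ u)(z)=0$,
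\[
\sum_{z,z'}c(z,z')\bigl[\phi(u(z'))-\phi(u(z))-\phi'(u(z))(u(z')-u(z))\bigr]=2\phi'(u(0))\leq2|S|\,.
\]
Each bracket is nonnegative, and equals $\frac12[u(z')-u(z)]^2$ when both values lie in $S$. Thus the squared increments over edges with both values in $S$ sum to at most $4|S|$. It follows that every increment of $u$ is at most $4$, and that
\begin{equation}\label{eq:green-energy}
E_1(u;R)\leq C\osc_Ru\qquad\text{for every lattice rectangle }R\,.
\end{equation}
Along a sequence $D\uparrow\Z^2$, the functions $u-u(0)$ converge pointwise. The limit $v$ satisfies these two bounds and $\cG v=-2\delta_0$.

\medskip\noindent\emph{Step 2.} Let $\omega(h)$ be the oscillation of $v$ on $\overline{B_{2h}}\setminus B_h$. This annulus is a connected union of at most $C$ $h$-boxes $Q$. For $h\geq4$, each of them has $Q^{**}\subset\overline{B_{4h}}\setminus B_{h/4}$. Proposition~\ref{prop:energy} and \eqref{eq:green-energy} give
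\[
\omega(h)^2\leq\Lambda^Ch^{1-\alpha+2\theta}\max_{h/4\leq h'\leq2h}\omega(h')\qquad(h\geq4)\,.
\]
Put $q(h)\coloneqq\Lambda^{-C'}h^{\alpha-1-2\theta}\omega(h)$. For large $C'$ we have $q(1),q(2)\leq1$, and $q(h)^2\leq\max_{h/4\leq h'\leq2h}q(h')$ for $h\geq4$. If some $q(h)>1$, iteration gives scales $h^{(n)}\leq2^nh$ with $q(h^{(n)})\geq q(h)^{2^n}$. This is impossible, because $v$ is Lipschitz and so $q$ grows at most polynomially. Therefore
\[
\omega(h)\leq\Lambda^Ch^{1-\alpha+2\theta}\,.
\]
This bound is summable over scales, so $v$ has a limit $v_\infty$ at infinity. By optional stopping, $G_D(z,0)$ equals $v(z)$ minus the mean of $v$ at the exit from $D$. Hence $G(\cdot,0)=v-v_\infty$. Summing the bounds on $\omega$, and using the Lipschitz bound in $B_1$, proves both upper bounds.

\medskip\noindent\emph{Step 3.} Let $H=1/2$, $h\geq4$, $u=G(\cdot,0)$ and $\mu\coloneqq\max_{z\notin B_{h/4}}u(z)$. The $h$-boxes bordering $B_h$ form four overlapping strips of eight boxes. In each strip $R$, Proposition~\ref{prop:energy} and \eqref{eq:green-energy} give $E_d(u;R)\lesssim d^{\theta-1}\mu$. Lemma~\ref{lem:young}(b), with $m=g=h$, gives a dual line along each strip with $Y_h(u,\lambda)\lesssim(h^{1+\theta}\mu)^{1/2}$. The four lines bound a rectangle around $0$, whose flux is $-2$ by \eqref{eq:divergence}. Lemma~\ref{lem:young}(a) now yields
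\[
2\lesssim h\mu+(h^{1+\theta}\mu)^{1/2}\,.
\]
Thus $\mu\geq\Lambda^{-C}h^{-1-2\theta}$. Replacing $h$ by $4h$ completes the proof.
\end{proof}

Proposition~\ref{prop:green} contains Theorem~\ref{thm:green}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Moving the origin to $z'$ multiplies $\Lambda_\eta$ by at most $(1+|y'|)^\eta$. Proposition~\ref{prop:green} remains true, with the same $C$, when $\eta$ is decreased. Since $z\notin B_h$ whenever $|y|\geq3\ell_h$, for small $\eta$ we obtain
\begin{equation}\label{eq:two-point}
G(z,z')\leq\Lambda_\eta^C(1+|y'|)^\eps(1+|y-y'|)^{H-1+\eps}\,.
\end{equation}

For optimality, we trap the walk in a well of $U$. Fix a small $\eps>0$, let the integer $r$ tend to infinity, and put $s\coloneqq r^{H-\eps}$. On $[-2r,2r]$, the sequence $a$ is $L$-regular with $L=r^{o(1)}$. We claim that there are integers $0\leq y_1<y_2<y_3\leq r$ with
\[
\min\{U(y_1),U(y_3)\}\geq U(y_2)+s\,.
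\]
Otherwise, the unimodal function $\widehat U(y)\coloneqq\min\{\max_{[0,y]}U,\max_{[y,r]}U\}$ lies between $U$ and $U+s$. By \eqref{eq:height}, it varies by at least $s$ on each interval of length $(3Ls)^\alpha$. Its total variation is then at least $r^{H+(\alpha-1)\eps-o(1)}$. But unimodality bounds this variation by $2Lr^H$, which proves the claim.

Let $b(x)=1$ for $x\leq0$ and $b(x)=-1$ for $x\geq1$. Define $\phi(x,y)\coloneqq|x|+U(y-1)$ for $x\leq0$, and $\phi(x,y)\coloneqq x+U(y)$ for $x\geq1$. This function has bounded increments and is harmonic outside the columns $x\in\{0,1\}$. Start the walk uniformly on the vertices with $|x|\leq s/8$ and $|y-y_2|\leq(s/8L)^\alpha$. There are $r^{1+H-O(\eps)}$ of them. To leave
\[
D\coloneqq\{|x|<s+Lr^H,\ y_1<y<y_3\}\,,
\]
the walk must increase $\phi$ by at least $s/2$.

By double stochasticity, the expected number of visits to the two exceptional columns of $D$ in $n$ steps is at most $nr^{-H+O(\eps)}$. The Doob decomposition of $\phi$ along the walk therefore bounds the probability of leaving $D$ by time $n$ by $C(\sqrt n+nr^{-H+O(\eps)})/s$. Consequently, some $z\in D$ has
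\[
\sum_{z'\in D}G(z,z')\geq r^{2H-O(\eps)}\,.
\]
If the theorem held with $H'-1$ in place of $H-1$, where $0<H'<H$, this sum would be at most $r^{H+H'+O(\eps)}$. That is false for small $\eps$.
\end{proof}

\section{Late returns}

\subsection{Sequences with an exponent}\label{ssec:examples}

\begin{lemma}\label{lem:coins}
For independent fair signs and $H=1/2$, every $\Lambda_\eta$ has finite moments of all orders.
\end{lemma}

\begin{proof}
Let $q\geq2$ be an integer. Over $n$ steps, the oscillation of simple random walk has $q$th moment at most $C_qn^{q/2}$. The number of visits to a given site satisfies the same bound, by the Markov property and $\max_s\mathbb P(U(j)=s)\leq C(1+j)^{-1/2}$. The largest number of visits to a site thus has $q$th moment at most $C_qn^{1+q/2}$.

Condition \eqref{eq:regular} is automatic for $|J|\leq1$, and otherwise reduces, up to a constant, to intervals with integer endpoints. Summing over these intervals, the best regularity constant on $[-r,r]$ has $q$th moment at most $C_qr^3$. Summing over dyadic $r$ gives $\E\Lambda_\eta^q<\infty$ for $q>3/\eta$.
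\end{proof}

\begin{remark}
Here are two deterministic examples, each extended to $\Z$ by reflection.

The partial sums of the Rudin--Shapiro sequence are positive, are $O(\sqrt n)$, and take each value $k$ exactly $k$ times \cite{BM78}. Up to sign, every aligned block of length $2^j$ is one of the first two. Each interval is covered by two blocks of comparable length, so the sequence has exponent $1/2$.

Next let $3\leq p\leq q$ with $p$ odd. Let $\mathsf w$ consist of $q$ copies of the alternating word $+-+\cdots+$ of length $p$, and iterate the substitution $\pm\mapsto\pm\mathsf w$. On an aligned block of length $(pq)^j$, the function $U$ covers an interval of length $q^j$ exactly $p^j$ times. The exponent is therefore $\log q/\log(pq)$. These values are dense in $[1/2,1)$.
\end{remark}

\subsection{The upper bound}

From now on, $H=1/2$. Let $W_h\leq6h^3$ be the width of $B_h$.

\begin{proposition}\label{prop:late}
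For every $\eps>0$ there are $\eta>0$ and $C$ such that, for all $b$ and all scales $h$,
\[
\sum_{n\geq N}p_n(0,0)\leq\Lambda_\eta^Ch^{-1+\eps}\qquad(N\geq W_hh^{1+\eps})\,.
\]
\end{proposition}

\begin{proof}
Let $\tau$ be the exit time from $B_h$. Sum \eqref{eq:two-point}, with $\eps/8$ in place of $\eps$, over $z'\in B_h$. From any starting point, the mean of $\tau$ is at most $\Lambda_\eta^CW_hh^{1+\eps/2}$. By the Markov property, its $j$th moment is at most $j!$ times the $j$th power of this bound. Taking $j=\lceil2/\eps\rceil$ gives $P_0(\tau>N)\leq\Lambda_\eta^C/h$. The result follows from Proposition~\ref{prop:green} and
\[
\sum_{n\geq N}p_n(0,0)\leq P_0(\tau>N)\,G(0,0)+\max_{z\notin B_h}G(z,0)\,.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:redner}
Suppose that $b\in\{-1,1\}^\Z$ also has exponent $1/2$, as holds almost surely in Redner's model. The intervals defining $B_h$ then have length $h^{2+o(1)}$. The upper bound is \eqref{eq:height} for $V$. The lower bound follows by applying \eqref{eq:height} and \eqref{eq:decomposition} to the steep decomposition down to scale $1$. Hence
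\[
\max_{|z|\geq r}G(z,0)=r^{-1/2+o(1)},\qquad\sum_{n\geq N}p_n(0,0)\leq N^{-1/3+o(1)}\,.
\]
Both exponents agree with the displacement scale $n^{2/3}$ predicted in \cite{Red89}.
\end{remark}

\subsection{Alternating vertical lines}

\begin{proof}[Proof of Theorem~\ref{thm:returns}]
Proposition~\ref{prop:green} and Lemma~\ref{lem:coins} give $\E\sup_bG(0,0)<\infty$. For the upper bounds on late returns, apply Proposition~\ref{prop:late} with the largest $h$ satisfying $6h^{4+\eps}\leq N$, and use Lemma~\ref{lem:coins} again. It remains to prove the almost sure lower bound for $b(x)=(-1)^x$. Fatou's lemma then gives the bound in expectation.

\medskip\noindent\emph{Step 1.} Write $(X_n,Y_n)$ for the walk from $0$, and set
\[
\xi_n\coloneqq b(X_n),\qquad S_n\coloneqq Y_n+(\xi_n-1)/2\,.
\]
Horizontal steps reverse $\xi$ and vertical steps preserve it. So $\xi_1,\xi_2,\dots$ are independent fair signs, and for $n\geq1$,
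\[
S_n-S_{n-1}=\xi_n,\quad U(S_n)-U(S_{n-1})=\xi_na(Y_n),\quad X_{n+1}-X_n=\tfrac12a(Y_n)(1-\xi_n\xi_{n+1})\,.
\]
For a continuous function $F$, put
\[
\mathcal X_n(F)\coloneqq\int_0^{S_n}F(y)\dd y-\sum_{j=1}^nF(S_{j-1})\xi_j\,.
\]
Then $\mathcal X_n(U)=\frac12\sum_{j=1}^na(Y_j)$. Thus $X_n=\mathcal X_n(U)+M_n+O(1)$, where $M_n$ is a martingale with bounded increments. For $F_h(y)\coloneqq y^2/h^3$ we have $\mathcal X_n(F_h)=h^{-3}(\sum_{j<n}S_j+S_n/3)$.

\medskip\noindent\emph{Step 2.} Let $\varphi(t)\coloneqq t(6\pi-t)\sin t$. Between times $2\pi$ and $4\pi$, the curve $(\varphi,\varphi')$ winds once around the origin and closes with a transversal crossing. Hence there is $\zeta\in(0,1)$ such that any continuous curve within $4\zeta$ of it on $[\pi,5\pi]$ contains a loop around the origin.

Let $r_0\coloneqq2+\max_{[0,5\pi]}|\varphi'|$. For a small $\zeta'>0$, call a scale $h$ \defn{good} if
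\[
|U(y)-F_h(y)|\leq\zeta'h\qquad(|y|\leq r_0h^2)\,.
\]
By Donsker's theorem, for large $h$ the path $h^{-2}S_{\lfloor th^4\rfloor}$ stays within $\zeta/20$ of $\varphi'$ on $[0,5\pi]$ with probability at least $2c_0>0$. On this event, $h^{-3}\mathcal X_{\lfloor th^4\rfloor}(F_h)$ stays within $\zeta$ of $\varphi$.

If $h$ is good, consider $\mathcal X_n(U-F_h)+M_n$ for $n\leq5\pi h^4$, before $S$ leaves $[-r_0h^2,r_0h^2]$. By Doob's inequality, its largest absolute value has $L^2$ norm at most $C(\zeta'h^3+h^2)$. Fix $\zeta'$ so small that, for large $h$, this value exceeds $\zeta h^3$ with probability at most $c_0$.

For alternating $b$, we have $B_h=(-3h^3,3h^3)\times(-3h^2,3h^2)$. We conclude that there is a fixed power of two $C_1$ with the following property. At each large good scale, with probability at least $c_0$, the walk traces a loop around $0$ inside $B_{C_1h}$ after time $h^4$.

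\medskip\noindent\emph{Step 3.} By Theorem~\ref{thm:green}, some $z\notin B_{C_1h}$ has $G(z,0)\geq s\coloneqq c(a,\eps)h^{-1-\eps}$. The component of $z$ in the lattice set $\{G(\cdot,0)\geq s\}$ is finite. It contains $0$, since otherwise its maximum would propagate along a horizontal half-line. The loop of Step~2 must therefore visit this set. By the strong Markov property,
\[
\sum_{n\geq h^4}p_n(0,0)\geq c_0s\,.
\]

Finally, Skorokhod embedding couples $U$ with a two-sided Brownian motion $W$ so that $U(y)-W(y)=o(|y|^{1/2})$ almost surely. The map $W\mapsto W(4\,\cdot)/2$ is ergodic, and the event that $|W(y)-y^2|\leq\zeta'/2$ on $[-r_0,r_0]$ has positive probability. By the ergodic theorem, the integers $j$ for which $2^j$ is good almost surely include a set with positive limiting density. So there is a good $h$ with $N\leq h^4\leq N^{1+o(1)}$. As $\eps$ is arbitrary, the lower bound follows.
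\end{proof}

\section{Open questions}\label{sec:open}

\begin{problem}[Individual times]
For independent fair $a$, is $\sup_bp_n(0,0)\leq n^{-5/4+o(1)}$ almost surely? For each $b$ and $\eps>0$, Theorem~\ref{thm:returns} gives $p_n(0,0)\leq n^{-5/4+\eps}$ only outside a set of times of density zero.
\end{problem}

\begin{problem}[Constants]
Is $\E\sup_b\sum_{n\geq N}p_n(0,0)$ bounded by a constant times $N^{-1/4}$?
\end{problem}

\begin{problem}[Small exponents]
Definition \eqref{eq:regular} also makes sense for $0<H<1/2$. Does Theorem~\ref{thm:criterion} hold in this range with $-H$ in place of $H-1$? Lemma~\ref{lem:young}(b) and Step~1 of Lemma~\ref{lem:refine} use $H\geq1/2$.
\end{problem}

\end{document}
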